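\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{conjecture}[lemma]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\Sph}{\mathbb S}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Vol}{Vol}

\title[Closed CMC Willmore Hypersurfaces]{A Short Proof of the Rigidity of Closed CMC Willmore Hypersurfaces in $\mathbb S^5(1)$ with Constant Scalar Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M^4$ be a closed Willmore hypersurface of $\Sph^5(1)$ with constant mean and scalar curvatures. Deng and Kou proved that $M^4$ is isoparametric by reducing the problem to the minimal case, a theorem of Deng--Gu--Wei. We give a short proof that does not use that theorem and includes the minimal case. A point with two double principal curvatures is handled by a brief computation in a complex basis. Everything else follows from one divergence identity and one cut-off lemma. In the minimal case, a weight that is affine in the Gauss--Kronecker curvature leads, through the Chern--Gauss--Bonnet formula, to a sum of squares.
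\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Chern's Conjecture and Its CMC Analogue}

For a hypersurface $M^n$ of $\Sph^{n+1}(1)$ with principal curvatures $\lambda_i$, write $f_k=\sum_i\lambda_i^k$, $H=f_1/n$ and $S=f_2$. The hypersurface is \emph{isoparametric} if every $\lambda_i$ is constant. The work of Simons \cite{S} and Chern--do Carmo--Kobayashi \cite{CdCK} led to the following problem.

\begin{conjecture}[Chern's conjecture, strong form]
A closed minimal hypersurface of $\Sph^{n+1}(1)$ with constant scalar curvature is isoparametric.
\end{conjecture}

For $n=3$ this holds even when minimality is weakened to constant mean curvature (CMC), by de Almeida--Brito \cite{AB} and Chang \cite{Ch}. Tang--Yan \cite{TY} extended the integral method of \cite{AB} to all dimensions, assuming that $f_1,\dots,f_{n-1}$ are constant and that the scalar curvature is nonnegative.

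\subsection{The Willmore Condition}

Willmore hypersurfaces are the critical points of $\int_M(S-nH^2)^{n/2}$. If $n=4$ and $H,S$ are constant, Li's Euler--Lagrange equation \cite{Li} becomes
\begin{equation}\label{eq:EL}
f_3=2HS-4H^3 .
\end{equation}
Lusala--Scherfner--Sousa \cite{LSS} studied the minimal case with nonnegative scalar curvature. The sign assumption was removed by the following theorem.

\begin{theorem}[Deng--Gu--Wei \cite{DGW}]\label{th:DGW}
A closed hypersurface of $\Sph^5(1)$ with $H=f_3=0$ and constant $S$ is isoparametric.
\end{theorem}

After work of Cheng--Li \cite{CL} and Spruck--Xiao \cite{SX}, He--Xu--Zhao \cite{HXZ} allowed any constant $f_3$ with $H=0$. Deng--Kou \cite{DK} then allowed any constant $H$ subject to \eqref{eq:EL}. Both \cite{HXZ} and \cite{DK} depend on Theorem~\ref{th:DGW}. Their integral formula degenerates to $0=0$ when $H=f_3=0$, and both also rely on \cite{DGW} at a point with two double principal curvatures.

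\subsection{Main results}

We give new proofs of the two theorems of \cite{DK}. Hypersurfaces are connected and immersed, and the classification statements describe their images.

\begin{theorem}\label{th:two}
Suppose that $H$, $S$ and $f_3$ are constant on a closed hypersurface $M^4$ of $\Sph^5(1)$, and that the number of distinct principal curvatures is two at some point. Then $M^4$ is a Clifford torus $\Sph^k(r)\times\Sph^{4-k}(\sqrt{1-r^2})$ with $k\in\{1,2\}$ and $0<r<1$.
\end{theorem}

\begin{theorem}\label{th:main}
A closed CMC Willmore hypersurface $M^4$ of $\Sph^5(1)$ with constant scalar curvature is isoparametric. Up to congruence, it is a totally umbilic sphere, one of the tori
\[
\Sph^2\bigl(\tfrac{\sqrt2}{2}\bigr)\times\Sph^2\bigl(\tfrac{\sqrt2}{2}\bigr),
\qquad
\Sph^1\bigl(\tfrac{\sqrt3}{2}\bigr)\times\Sph^3\bigl(\tfrac12\bigr),
\]
or Cartan's minimal hypersurface with four principal curvatures.
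\end{theorem}

We use only the classical facts listed in Section~\ref{sec:basic}. In particular, Theorem~\ref{th:DGW} is proved here and not quoted. The two steps that replace \cite{DGW} are Lemma~\ref{lem:22} and Lemma~\ref{lem:minimal}.

Several ingredients come from earlier work. Our vector fields are dual to weighted versions of the form of de Almeida--Brito \cite{AB} and Tang--Yan \cite{TY}; see Cheng--Lipa--Zhou \cite{CLZ} for a divergence approach to the theorem of Tang--Yan. The weight $\lambda_i+\lambda_j$ is due to Cheng--Li \cite{CL}, and Lemma~\ref{lem:nonzero} is a shortened form of the argument of \cite{CL,HXZ,DK}. Cutting off by a function of the one nonconstant coefficient of the characteristic polynomial follows \cite{AB,TY,HXZ}. Ge--Liu--Luo--Yan \cite{GLLY} used general divided-difference weights, among them $\lambda_k\lambda_l$, together with $\chi(M)=0$ and the Chern--Gauss--Bonnet formula, for the different problem of constant Gauss--Kronecker curvature. Lemma~\ref{lem:22} starts, as \cite{DGW} does, from the derivatives of the constant traces and the Ricci identity. What we add is the complex basis in that lemma, the closed formulas of Lemma~\ref{lem:div}, which reduce the cut-off to a sign check, and the variable weight \eqref{eq:phi}.

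Section~\ref{sec:basic} fixes notation, and Section~\ref{sec:two} proves Theorem~\ref{th:two}. The divergence identity is derived in Section~\ref{sec:four}. It is integrated in Section~\ref{sec:three}, which ends with the proof of Theorem~\ref{th:main}.

\section{Basic Formulas}\label{sec:basic}

From now on $M=M^4$ is closed and connected, and $H,S,f_3$ are constant. This covers Theorem~\ref{th:main}, by \eqref{eq:EL} and because the scalar curvature equals $12+16H^2-S$. After passing to a double cover, we may assume that $M$ is oriented.

Let $h$ be the second fundamental form. By the Codazzi equation, $h_{ijk}=\nabla_kh_{ij}$ is symmetric, and $h_{ijkl}=\nabla_lh_{ijk}$ is symmetric in its first three indices. Let $B$ be the trace-free shape operator, with eigenvalues $\mu_i=\lambda_i-H$, and put
\[
s=\tr B^2=S-4H^2,\qquad t=\tr B^3=f_3-3Hs-4H^3,\qquad K=\det B .
\]
Then $s$ and $t$ are constant, $\nabla B=\nabla h$, and the Willmore condition \eqref{eq:EL} reads
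\begin{equation}\label{eq:W}
t=-Hs .
\end{equation}
The characteristic polynomial of $B$ is
\[
P(x)=x^4-\frac s2x^2-\frac t3x+K .
\]
Thus $P'$ is the same at all points, and \emph{$M$ is isoparametric if and only if $K$ is constant}. Newton's identities give $\sum\mu_l^4=s^2/2-4K$ and $\sum\mu_l^5=5st/6$, whence
\begin{equation}\label{eq:moments}
\sum_lP'(\mu_l)=\frac{8t}3,\qquad
\sum_l\mu_lP'(\mu_l)=s^2-16K,\qquad
\sum_l\mu_l^2P'(\mu_l)=2st .
\end{equation}
In a principal frame, the Gauss equation gives the sectional curvatures $R_{ijij}=1+\lambda_i\lambda_j$.

We shall use the following classical facts.

\begin{itemize}
\item[(a)] Simons' identity \cite{S}, which for constant $H$ and $S$ says
\begin{equation}\label{eq:simons}
|\nabla h|^2=s(s-4-4H^2)-4Ht .
\end{equation}
\item[(b)] A CMC hypersurface of the sphere is real analytic, being locally the graph of a solution of an analytic elliptic equation \cite{Mo}. So if $K$ is not constant, each of its level sets has measure zero.
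\item[(c)] The Chern--Gauss--Bonnet formula \cite{Che}. In a principal frame it reads
\begin{equation}\label{eq:CGB}
4\pi^2\chi(M)=\int_M\bigl(R_{1212}R_{3434}+R_{1313}R_{2424}+R_{1414}R_{2323}\bigr).
\end{equation}
\item[(d)] A closed isoparametric hypersurface of $\Sph^5(1)$ has $g=1$, $2$ or $4$ distinct principal curvatures. It is respectively a totally umbilic sphere, a Clifford torus, or a member of Cartan's parallel family, which has a unique minimal member (Cartan and Takagi; see \cite{CR,Ta}).
\end{itemize}

\section{A Point with at Most Two Distinct Principal Curvatures}\label{sec:two}

At such a point, either some principal curvature has multiplicity at least three, or there are two double ones.

\begin{lemma}\label{lem:31}
If $P$ has a root of multiplicity at least three at some point, then $K$ is constant.
\end{lemma}

\begin{proof}
That root $x_0$ is a multiple root of the fixed polynomial $P'$. At every point of $M$, all roots of $P$ are real, so by Rolle's theorem any root of $P'$ that is not a root of $P$ is simple. Hence $P(x_0)=0$ everywhere, and this determines $K$.
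\end{proof}

\begin{lemma}\label{lem:22}
If $B=\operatorname{diag}(\mu,\mu,-\mu,-\mu)$ with $\mu>0$ at some point $p$, then $\nabla h\equiv0$.
\end{lemma}

\begin{proof}
Since $|\nabla h|$ is constant by \eqref{eq:simons}, it suffices to show $\nabla h=0$ at $p$. We work at $p$, extend all tensors complex multilinearly, and use vectors as indices. Put
\[
a=\frac{e_1-\sqrt{-1}\,e_2}{\sqrt2},\qquad b=\frac{e_3-\sqrt{-1}\,e_4}{\sqrt2}.
\]
Differentiating the constants $\tr B$ and $\tr B^2$ once and twice gives, for all vectors $v,v'$,
\begin{equation}\label{eq:traces}
h_{a\bar av}=h_{b\bar bv}=0,\qquad
h_{a\bar avv'}=-h_{b\bar bvv'}=-\frac1{4\mu}\langle\nabla_vh,\nabla_{v'}h\rangle .
\end{equation}
Let $B_1=\nabla_vB$ and $B_2=\nabla^2_{v,v}B$. Differentiate $\tr B^3$ two and three times along the geodesic with initial velocity $v$. Since $B^2=\mu^2I$ at $p$ and all derivatives of $B$ are trace-free, we get
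\begin{equation}\label{eq:cubic}
\tr(BB_1^2)=0,\qquad 3\tr\bigl(B(B_1B_2+B_2B_1)\bigr)+2\tr B_1^3=0 .
\end{equation}
These identities are polynomial in $v$, so they also hold for complex $v$.

\smallskip
\textbf{Step 1 (choice of basis).}
For real $v$, the first identity in \eqref{eq:cubic} says $|h_{aav}|=|h_{bbv}|$. Two real-linear maps into $\mathbb C$ with the same modulus differ by a rotation or reflection of $\mathbb C$. After rotating or reflecting the pair $e_3,e_4$, we therefore have
\begin{equation}\label{eq:gauge}
h_{aav}=h_{bbv}\qquad\text{for all }v.
\end{equation}
Then $h_{aa\bar b}=h_{bb\bar b}=0$ and $h_{bb\bar a}=h_{aa\bar a}=0$. Together with \eqref{eq:traces}, this shows that every component of $\nabla h$ with both barred and unbarred indices vanishes. Up to conjugation, the remaining ones are $h_{aaa}=h_{abb}$ and $h_{aab}=h_{bbb}$.

Suppose that $\nabla h\ne0$. Then $v\mapsto h_{aav}$ is a nonzero linear form on $V=\operatorname{span}_{\mathbb C}(a,b)$.

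\smallskip
\textbf{Step 2 (the third derivative of $\tr B^3$).}
For $v\in V$, the operator $B_1$ maps $V$ into $\overline V$ and annihilates $\overline V$, so $B_1^2=0$. Only the diagonal blocks of $B_1$ contribute to $BB_1+B_1B$. Hence, by \eqref{eq:gauge}, the second identity in \eqref{eq:cubic} becomes
\[
h_{aav}\,\bigl(h_{\bar a\bar avv}-h_{\bar b\bar bvv}\bigr)=0\qquad(v\in V).
\]
The second factor is a polynomial in $v$, so it vanishes on all of $V$. Taking $v=a$, and then taking $v=b$ and conjugating, we obtain
\begin{equation}\label{eq:pair}
h_{\bar a\bar aaa}=h_{\bar b\bar baa},\qquad h_{aa\bar b\bar b}=h_{bb\bar b\bar b}.
\end{equation}

\textbf{Step 3 (the Ricci identity).}
Both the metric and $h$ vanish on $\operatorname{span}_{\mathbb C}(a,\bar b)$. By the Gauss equation, $R(a,\bar b)$ annihilates $a$ and $\bar b$. The Ricci identity thus gives $h_{a\bar b\bar ba}=h_{a\bar ba\bar b}$, that is, $h_{\bar b\bar baa}=h_{aa\bar b\bar b}$. So all four numbers in \eqref{eq:pair} are equal, and \eqref{eq:traces} yields
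\[
-\frac{|\nabla_ah|^2}{4\mu}=h_{\bar a\bar aaa}=h_{bb\bar b\bar b}=\frac{|\nabla_bh|^2}{4\mu}.
\]
Therefore $\nabla_ah=\nabla_bh=0$, contradicting $\nabla h\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:two}]
By Lemmas~\ref{lem:31} and~\ref{lem:22}, $M$ is isoparametric with $g=2$. It is a Clifford torus by fact (d).
\end{proof}

\section{The Set of Four Distinct Principal Curvatures}\label{sec:four}

Let $Y\subset M$ be the open set where the $\mu_i$ are distinct. On $Y$ we use a local principal frame $e_1,\dots,e_4$ and write
\[
K_k=e_k(K),\qquad D=\prod_iP'(\mu_i)=\prod_{i<j}(\mu_i-\mu_j)^2>0 .
\]
For $i\ne j$ we have $\langle\nabla_{e_k}e_i,e_j\rangle=h_{ijk}/(\mu_i-\mu_j)$. Differentiating $P(\mu_i)=0$ gives $P'(\mu_i)\,d\mu_i=-dK$. Hence, for $i\ne k$,
\begin{equation}\label{eq:kappa}
\kappa_{ik}:=\langle\nabla_{e_i}e_i,e_k\rangle=\frac{e_k(\mu_i)}{\mu_i-\mu_k}=-\frac{K_k}{(\mu_i-\mu_k)P'(\mu_i)} .
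\end{equation}

\begin{definition}
Let $w(x,y)$ be one of the polynomials $1$, $x+y$, $xy$. Put $w_{ij}=w(\mu_k,\mu_l)$, where $\{i,j,k,l\}=\{1,2,3,4\}$, and
\[
X=\sum_k\sum_{i\ne k}w_{ik}\,\kappa_{ik}\,e_k .
\]
This does not depend on the signs or the order of the $e_i$, so it is a smooth vector field on $Y$. The three choices of $w$ give fields $X_0$, $X_1$, $X_2$, respectively.
\end{definition}

\begin{lemma}\label{lem:div}
For $X=X_0,X_1,X_2$, let $W(x)=1$, $-2x$, $3x^2-s/2$, respectively. Then
\begin{align}
X&=\sum_k\frac{W'P'-WP''}{2P'^2}(\mu_k)\,K_k\,e_k,\label{eq:X}\\
\dv X&=\sum_{i<j}w_{ij}R_{ijij}+\frac1D\sum_kK_k^2\sum_lw(\mu_k,\mu_l)(\mu_l-\mu_k)P'(\mu_l).\label{eq:div}
\end{align}
\end{lemma}

\begin{proof}
\textbf{Step 1 (the field).}
We have $w_{ik}=\tilde w(\mu_i,\mu_k)$, where $\tilde w(x,y)$ is $1$, $-x-y$, or $x^2+xy+y^2-s/2$. Note that $W(x)=\tilde w(x,x)$. The residues of $\tilde w(x,\mu_k)/((x-\mu_k)P(x))$ sum to zero. So, by \eqref{eq:kappa}, $\langle X,e_k\rangle$ is $K_k$ times the residue at the double pole $\mu_k$. This is \eqref{eq:X}.

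\smallskip
\textbf{Step 2 (the curvature).}
By the definition of curvature,
\begin{align*}
R_{ijij}&=e_j(\kappa_{ij})+e_i(\kappa_{ji})-\langle\nabla_{e_i}e_i,\nabla_{e_j}e_j\rangle
+\langle\nabla_{e_j}e_i,\nabla_{e_i}e_j\rangle-\langle\nabla_{[e_j,e_i]}e_i,e_j\rangle\\
&=e_j(\kappa_{ij})+e_i(\kappa_{ji})-\kappa_{ij}^2-\kappa_{ji}^2
+\sum_{k\ne i,j}\Bigl(\frac{2h_{ijk}^2}{(\mu_k-\mu_i)(\mu_k-\mu_j)}-\kappa_{ik}\kappa_{jk}\Bigr).
\end{align*}
Multiply by $w_{ij}$ and sum over $i<j$. For $\{i,j,k,l\}=\{1,2,3,4\}$, the total coefficient of $h_{ijk}^2$ is twice the second divided difference of $w(\,\cdot\,,\mu_l)$ at $\mu_i,\mu_j,\mu_k$. It vanishes because this function is affine. Thus
\begin{equation}\label{eq:sumR}
\sum_{i<j}w_{ij}R_{ijij}=\sum_k\Bigl(\sum_iw_{ik}\bigl(e_k(\kappa_{ik})-\kappa_{ik}^2\bigr)-\sum_{i<j}w_{ij}\kappa_{ik}\kappa_{jk}\Bigr).
\end{equation}
Here and in Step 3, the inner sums run over indices different from $k$.

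\smallskip
\textbf{Step 3 (the divergence).}
We have $\dv e_k=-\sum_j\kappa_{jk}$. Since $w$ is affine in each variable and $e_k(\mu_j)=(\mu_j-\mu_k)\kappa_{jk}$, we also have $e_k(w_{ik})=\sum_{j\ne i}(w_{ik}-w_{ij})\kappa_{jk}$. Therefore
\[
\dv X=\sum_k\Bigl(\sum_iw_{ik}\bigl(e_k(\kappa_{ik})-\kappa_{ik}^2\bigr)-2\sum_{i<j}w_{ij}\kappa_{ik}\kappa_{jk}\Bigr).
\]
Subtracting \eqref{eq:sumR} leaves $-\sum_k\sum_{i<j}w_{ij}\kappa_{ik}\kappa_{jk}$. If $l$ is the fourth index, then \eqref{eq:kappa} gives
\[
\kappa_{ik}\kappa_{jk}=\frac{K_k^2\,P'(\mu_k)P'(\mu_l)}{D\,(\mu_i-\mu_k)(\mu_j-\mu_k)}=-\frac{K_k^2}{D}(\mu_l-\mu_k)P'(\mu_l),
\]
and \eqref{eq:div} follows.
\end{proof}

\begin{corollary}
On $Y$,
\begin{equation}\label{eq:X1}
\dv X_1=t-2Hs+\frac{2t}{3D}\sum_k(3s-4\mu_k^2)K_k^2 .
\end{equation}
If $H=t=0$, then also
\begin{equation}\label{eq:X02}
\dv X_0=6-\frac s2+\frac{s^2-16K}{D}\sum_kK_k^2,\qquad
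\dv X_2=6K-\frac s2-\frac{s^2-16K}{D}\sum_k\mu_k^2K_k^2 .
\end{equation}
\end{corollary}

\begin{proof}
The sums over $l$ in \eqref{eq:div} are given by \eqref{eq:moments}. For the curvature terms, use $R_{ijij}=1+H^2+H(\mu_i+\mu_j)+\mu_i\mu_j$ and the following sums over $i<j$:
\[
\sum(\mu_i+\mu_j)=0,\quad \sum\mu_i\mu_j=-\frac s2,\quad \sum(\mu_i+\mu_j)^2=2s,\quad \sum\mu_i\mu_j(\mu_i+\mu_j)=-t .\qedhere
\]
\end{proof}

\section{Three or Four Distinct Principal Curvatures Everywhere}\label{sec:three}

Until Subsection~\ref{sec:end} we assume that \emph{$K$ is not constant}. By Lemmas~\ref{lem:31} and~\ref{lem:22}, at each point of $M\setminus Y$ the polynomial $P$ has one double root and two simple roots.

\subsection{The Cut-off Lemma}

Since $P$ has real roots and no triple root, $P'$ has three simple roots $x_1<x_2<x_3$, and $P(x_1),P(x_3)\le0\le P(x_2)$. These inequalities say that $K_-\le K\le K_+$ for two constants $K_-<K_+$, and
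\[
Y=\{K_-<K<K_+\}.
\]
Where $K=K_-$, the double root is $x_2$, at which $P''<0$. Where $K=K_+$, it is $x_1$ or $x_3$, at which $P''>0$. By fact (b), $M\setminus Y$ has measure zero.

\begin{lemma}\label{lem:cut}
Let $\alpha,\beta,\gamma$ be smooth functions on $M$, and put
\[
X=\alpha X_0+\beta X_1+\gamma X_2,\qquad W(x)=\alpha-2\beta x+\gamma\bigl(3x^2-\tfrac s2\bigr).
\]
Suppose that $\dv X$ is bounded below on $Y$, and that at each point of $M\setminus Y$ the polynomial $W$ is positive at the double root of $P$. Then $\int_Y\dv X\le0$.
\end{lemma}

\begin{proof}
Let $u=(K-K_-)(K_+-K)$. Formula \eqref{eq:X} holds for $X$ by linearity, so
\[
X(u)=\sum_k(K_++K_--2K)\,\frac{W'P'-WP''}{2P'^2}(\mu_k)\,K_k^2 .
\]
Consider the coefficient of $K_k^2$ near a point $p\in M\setminus Y$. If $\mu_k(p)$ is a simple root, it is bounded. If $\mu_k(p)$ is the double root, it is positive, because at $p$ the numbers $-WP''(\mu_k)$ and $K_++K_--2K$ are nonzero and have the same sign. By compactness, $X(u)\ge-C|\nabla K|^2$ wherever $u$ is small and positive.

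By Taylor's formula, a nonnegative smooth function $f$ on $M$ satisfies $|\nabla f|^2\le Cf$. Applied to $K-K_-$ and $K_+-K$, this gives $|\nabla K|^2\le Cu$. Hence $X(u)\ge-Cu$ for small $u>0$.

Choose a smooth nondecreasing function $\eta$ with $\eta=0$ on $(-\infty,1]$ and $\eta=1$ on $[2,\infty)$. The field $\eta(u/\epsilon)X$ has compact support in $Y$, so for small $\epsilon>0$,
\[
\int_Y\eta(u/\epsilon)\dv X=-\frac1\epsilon\int_Y\eta'(u/\epsilon)X(u)\le C\Vol\{0<u<2\epsilon\}.
\]
The right side tends to $0$ with $\epsilon$, and Fatou's lemma finishes the proof.
\end{proof}

\subsection{The Case \texorpdfstring{$t\ne0$}{of nonzero t}}

\begin{lemma}\label{lem:nonzero}
If $t\neq0$, then $t(t-2Hs)<0$.
\end{lemma}

\begin{proof}
Suppose that $t(t-2Hs)\ge0$, and take $X=tX_1$, so that $W(x)=-2tx$. At a point of $M\setminus Y$ the roots of $P$ have the form $x_0,x_0,-x_0\pm d$. Then $t=-6x_0d^2\neq0$, and so $W(x_0)=12x_0^2d^2>0$. By \eqref{eq:X1},
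\[
\dv X=t(t-2Hs)+\frac{2t^2}{3D}\sum_k(3s-4\mu_k^2)K_k^2 .
\]
Here $3s-4\mu_k^2=\sum_{i<j;\ i,j\ne k}(\mu_i-\mu_j)^2>0$ on $Y$. Lemma~\ref{lem:cut} forces $\nabla K=0$ on the dense set $Y$, a contradiction.
\end{proof}

\subsection{The Case \texorpdfstring{$H=t=0$}{H=t=0}}

\begin{lemma}\label{lem:minimal}
The constants $H$ and $t$ do not both vanish.
\end{lemma}

\begin{proof}
Suppose that $H=t=0$. Since $\nabla h\not\equiv0$, identity \eqref{eq:simons} gives $s>4$. The polynomial $P$ is even and has at least three distinct roots. So its largest root is simple at every point, and a double root can only be $0$, in which case $K=0$.

\smallskip
\textbf{Step 1 (the mean value of $K$).}
The largest principal curvature defines a line field on $M$, so $\chi(M)=0$. The integrand in \eqref{eq:CGB} is $3-s/2+3K$. Hence
\begin{equation}\label{eq:mean}
\frac1{\Vol(M)}\int_MK=\frac{s-6}6 .
\end{equation}

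\textbf{Step 2 (a sum of squares).}
From $P(\mu_k)=0$ we get
\[
K=\mu_k^2\bigl(\tfrac s2-\mu_k^2\bigr),\qquad P'(\mu_k)^2=\mu_k^2(s^2-16K),\qquad D=K(s^2-16K)^2 .
\]
In particular $K$ and $s^2-16K$ are positive on $Y$. With $q_k=K_k^2/\bigl(K(s^2-16K)\bigr)\ge0$, formulas \eqref{eq:X02} and \eqref{eq:X} become
\begin{gather*}
\dv X_0=6-\frac s2+\sum_kq_k,\qquad \dv X_2=6K-\frac s2-\sum_k\mu_k^2q_k,\\
X_0(K)=-\sum_k\Bigl(\frac s2-\mu_k^2\Bigr)\Bigl(6\mu_k^2-\frac s2\Bigr)q_k .
\end{gather*}
Now take
\begin{equation}\label{eq:phi}
X=-\varphi X_0-X_2,\qquad \varphi=\frac{2s+1}{24}-\frac K{2s}.
\end{equation}
In $\dv X=-\varphi\dv X_0+X_0(K)/(2s)-\dv X_2$, the coefficient of $q_k$ is
\[
\mu_k^2-\frac{2s+1}{24}+\frac1{2s}\Bigl(\frac s2-\mu_k^2\Bigr)\Bigl(\frac s2-5\mu_k^2\Bigr)
=\frac{(10\mu_k^2-s)^2}{40s}+\frac{2s-5}{120}>0 .
\]
The remaining term, $\varphi\,(s/2-6)+s/2-6K$, is bounded and affine in $K$. By \eqref{eq:mean}, its mean value is
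\[
\Bigl(\frac s2-6\Bigr)\Bigl(\frac{2s+1}{24}-\frac{s-6}{12s}-1\Bigr)=\frac{(2s-1)(s-12)^2}{48s}.
\]

\textbf{Step 3 (integration).}
At a point of $M\setminus Y$ the double root is $0$, and $W(0)=s/2-\varphi=(10s-1)/24>0$. So Lemma~\ref{lem:cut} applies. Since $Y$ has full measure, it gives
\[
\frac{(2s-1)(s-12)^2}{48s}\Vol(M)+\int_Y\sum_k\Bigl(\frac{(10\mu_k^2-s)^2}{40s}+\frac{2s-5}{120}\Bigr)q_k\le0 .
\]
As $s>4$, every $q_k$ vanishes. Thus $\nabla K=0$ on the dense set $Y$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}\label{sec:end}

By \eqref{eq:W}, $t=-Hs$. Suppose that $K$ is not constant; then $s>0$. If $H\ne0$, then $t\neq0$ and $t(t-2Hs)=3t^2>0$, contradicting Lemma~\ref{lem:nonzero}. If $H=0$, then $t=0$, contradicting Lemma~\ref{lem:minimal}. Hence $K$ is constant and $M$ is isoparametric. By fact (d), three cases remain.

\subsubsection*{Case 1: $g=1$}
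Then $M$ is a totally umbilic sphere.

\subsubsection*{Case 2: $g=2$}
Then $M$ is a Clifford torus, whose two principal curvatures have product $-1$. If both are double, then $t=0$, so $H=0$ and they equal $\pm1$. This is $\Sph^2(\sqrt2/2)\times\Sph^2(\sqrt2/2)$. Otherwise the $\mu_i$ are $m,m,m,-3m$ with $m\neq0$, and $t=-Hs$ gives $H=2m$. The principal curvatures are then $3m,3m,3m,-m$ with $3m^2=1$. This is $\Sph^1(\sqrt3/2)\times\Sph^3(1/2)$.

\subsubsection*{Case 3: $g=4$}
Now $Y=M$, and $X_1=0$ by \eqref{eq:X}. So \eqref{eq:X1} gives $0=t-2Hs=-3Hs$. Hence $H=0$, and $M$ is Cartan's minimal hypersurface. \qed

\begin{remark}
If $H=0$ and $t$ is any nonzero constant, then $t(t-2Hs)=t^2>0$. Lemmas~\ref{lem:nonzero} and~\ref{lem:minimal} therefore also prove the theorem of He--Xu--Zhao \cite{HXZ}: a closed minimal hypersurface of $\Sph^5(1)$ with constant $S$ and $f_3$ is isoparametric.
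\end{remark}

\end{document}
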